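\documentclass[10pt,twoside,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{co}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma_\alpha^n}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\title[CZ capacities and Wolff capacities]{Calder\'on-Zygmund capacities and Wolff capacities: a proof by second variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
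Chousionis and Prat proved that for $0<\al<1$ and $n\in\N$ the capacity defined by the planar kernel $(x_i^{2n-1}/|x|^{2n-1+\al})_{i=1,2}$ is comparable to the Riesz capacity $C_{\frac23(2-\al),\frac32}$. We give a short, self-contained proof. It uses no $T(b)$ theorem, no $T(1)$ theorem and no $L^2$ theory of singular integral operators. Signed distributions are controlled instead by the Cauchy-Schwarz inequality for the second variation of a cubic energy.
\end{abstract}
\maketitle

\section{Introduction and statement of the result}

In this paper we give a new proof of the main theorem of Chousionis and Prat \cite{CP}. It concerns the kernels $K_{\al,n}=(K^1_{\al,n},K^2_{\al,n})$ in $\R^2$, with
$$K^i_{\al,n}(x)=\frac{x_i^{2n-1}}{|x|^{2n-1+\al}},\qquad 0<\al<1,\quad n\in\N.$$
The corresponding capacity of a compact set $E\subset\R^2$ is
$$\ga(E)=\sup|\langle T,1\rangle|,$$
where $T$ ranges over the real distributions with support in $E$ and $\|K^i_{\al,n}*T\|_\infty\le1$ for $i=1,2$. Allowing only positive measures gives a smaller capacity $\gamma^n_{\al,+}$.

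At the endpoint $\al=1$ these capacities are comparable to analytic capacity, by Tolsa \cite{T2} for $n=1$ and by Chousionis, Mateu, Prat and Tolsa \cite{CMPT} for all $n$. The range $0<\al<1$ is different. Prat \cite{P} showed that there $\gamma^1_\al$ vanishes on sets of finite $\al$-dimensional Hausdorff measure. Mateu, Prat and Verdera \cite{MPV} then identified $\gamma_\al^1$, in every dimension, with a capacity of non-linear potential theory. For Riesz kernels with $\al>1$ see \cite{ENV} and \cite{JNRT}.

In the plane the capacity in question is
\begin{equation}\label{cap}
\Cp(E)=C_{s,\frac32}(E)=\sup\big\{\mu(E)^{3/2}:\ \mu\ge0,\ \supp\mu\subset E,\ \|I_s\mu\|_3\le1\big\},
\end{equation}
where $s=\frac23(2-\al)$ and $I_s\mu=|x|^{s-2}*\mu$. The result we prove is Theorem 1.1 of \cite{CP}.

\begin{teo}\label{main}
Let $0<\al<1$ and $n\in\N$. There is a constant $c=c(\al,n)$ such that every compact set $E\subset\R^2$ satisfies
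$$c^{-1}\,C_{\frac23(2-\al),\frac32}(E)\le\ga(E)\le c\,C_{\frac23(2-\al),\frac32}(E).$$
\end{teo}

As explained in \cite{CP}, it follows that $\ga$ is semiadditive and bilipschitz invariant. We obtain the lower bound with a positive measure, so we also recover $\ga\approx\gamma^n_{\al,+}$. The rectifiability results of \cite{CP}, which concern $\al=1$, are a separate matter and are not discussed here.

In \cite{MPV} and \cite{CP} the comparison $\ga\approx\gamma^n_{\al,+}$ comes first. Those papers establish symmetrization and localization estimates and then appeal to the proof of Tolsa's theorem \cite{T2}. That proof rests on the non-homogeneous $T(b)$ theorem of Nazarov, Treil and Volberg \cite{NTV}, with its suppressed kernels, exceptional sets and random lattices. We know of no earlier proof that avoids such a theorem, even for $n=1$. The recent account \cite{MA} uses one already for the theorem of Prat quoted above. Two recent papers obtain subadditivity of related capacities by other means, namely \cite{S} for analytic capacity and \cite{MAP} for fractional caloric capacities. The first depends on complex function theory and the second on the positivity of the kernel, and neither is available here.

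Our main point is that the $T(b)$ theorem can be replaced by a one-page variational argument, Proposition \ref{key}. We also give short proofs of the estimates on the kernel. The positivity of its permutations comes from H\"older's inequality, and the non-vanishing of its Fourier transform from the binomial formula. Four textbook facts are quoted, each stated where it is needed: Wolff's inequality, the Besicovitch covering theorem, the minimax theorem, and the smoothness of the Fourier transform of a homogeneous kernel.

The paper is arranged as follows. Section \ref{secsketch} describes the argument and its sources and fixes notation. Section \ref{secperm} states the estimates for the permutations, which are proved in the Appendix. Section \ref{secloc} treats growth and localization, and Section \ref{secvar} contains the variational argument. Theorem \ref{main} is proved in Section \ref{secwolff}.

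\section{Sketch of the proof of Theorem \ref{main}}\label{secsketch}

Write $K=K_{\al,n}$ and $Kf=K*f$. The proof is built on the symmetric trilinear form
\begin{equation}\label{tri}
p(f,g,h)=\int f\,Kg\cdot Kh+\int g\,Kf\cdot Kh+\int h\,Kf\cdot Kg,
\end{equation}
whose kernel is positive. There are three steps.

\medskip
{\bf First step.} Suppose that $\nu\ge0$ minimizes $\frac13p(\nu,\nu,\nu)-\int\nu$, and that $g$ is a signed function for which $\nu\pm tg$ are competitors when $t$ is small. The first variation gives $p(g,\nu,\nu)=\int g$. The second variation says that $p(\cdot,\cdot,\nu)$ is positive semidefinite. Hence
$$\Big(\int g\Big)^2\le p(g,g,\nu)\int\nu.$$
Every term of $p(g,g,\nu)$ contains a factor $Kg$, so a small potential forces a small integral. In Section \ref{secvar} a quadratic penalty ensures that both perturbations are allowed.

The first variation of such energies, and an approximate maximum principle for their potentials, appear in Tolsa's work on curvature \cite{T1}, \cite{T2}. We have not seen the second variation used in this way.

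\medskip
{\bf Second step.} Let $A$ be the best constant in a truncated form of the upper bound. We cut $T$ into pieces, estimate the integral of each piece in terms of $A$, and spread that integral over a square. The first step, applied to the resulting function, gives $A\lesssim A^{15/16}$. This is a version of the induction on scales of Mateu, Tolsa and Verdera \cite{MTV} and Tolsa \cite{T2}. The partition of unity is a weighted variant of that of Harvey and Polking \cite{HP}. With this choice the new potential is bounded everywhere, and no exceptional set arises.

\medskip
{\bf Third step.} The lower bound follows by duality, as in Davie and {\O}ksendal \cite{DO}. In place of the usual weak type inequality we use a simple Calder\'on-Zygmund decomposition together with \eqref{tri}.

\medskip
{\bf Notation.} The letter $C$ and the constants implicit in $\lesssim$ and $\approx$ depend only on $\al$ and $n$. Measures are positive and finite, and $\|\mu\|$ is the total mass. We write $L^\infty_c$ for the real bounded functions with compact support, and identify a nonnegative function with the measure having that density. Discs $B(x,r)$ are closed. We fix a smooth probability density $\eta$ supported in $B(0,1)$ and put $\eta_r=r^{-2}\eta(\cdot/r)$.

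For $\rho\ge0$ the truncated Wolff potential of $\mu$ is
\begin{equation}\label{wolff}
W^\mu_\rho(x)=\int_\rho^\infty\Big(\frac{\mu(B(x,r))}{r^\al}\Big)^2\frac{dr}r
=\frac1{2\al}\iint\frac{d\mu(y)\,d\mu(z)}{\max(|x-y|,|x-z|,\rho)^{2\al}},
\end{equation}
and $W^\mu=W^\mu_0$. Note that $(\mu(B(x,t))/t^\al)^2$ is at most $C$ times the integral over $t\le r\le2t$ of the first integrand.

\section{Permutations of the kernel $K_{\al,n}$}\label{secperm}

By Fubini's theorem, on $L^\infty_c$ the form \eqref{tri} is given by the symmetric kernel
$$p(x,y,z)=K(x-y)\cdot K(x-z)+K(y-x)\cdot K(y-z)+K(z-x)\cdot K(z-y).$$
This symmetrization originates with Melnikov \cite{Me} and Melnikov and Verdera \cite{MV}. Let $L=L(x,y,z)$ be the diameter of $\{x,y,z\}$. Part (i) below is due to Prat \cite{P} for $n=1$ and to Chousionis and Prat \cite{CP} in general. Both parts are proved in the Appendix.

\begin{prop}\label{perm}
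Let $x,y,z$ be distinct points of $\R^2$.
\begin{enumerate}
\item[(i)] $p(x,y,z)\approx L^{-2\al}$.
\item[(ii)] If the segment $[x,x']$ avoids $y$ and $z$, then
$$p(x,y,z)\le p(x',y,z)+C|x-x'|^{1-\al}L(x,y,z)^{-1-\al}.$$
\end{enumerate}
\end{prop}

\begin{co}\label{pot}
Let $0\le\nu\in L^\infty_c$ and $P^\nu(x)=\iint p(x,y,z)\,d\nu(y)\,d\nu(z)$. Then $P^\nu$ is continuous, vanishes at infinity, and satisfies $P^\nu\approx W^\nu$. If $W^\nu\lesssim1$, then
\begin{equation}\label{L1}
\int|K\nu|\,d\nu\lesssim\|\nu\|.
\end{equation}
\end{co}

\begin{proof}
Part (i) and \eqref{wolff} give $P^\nu\approx W^\nu$, and hence the decay at infinity. Part (ii) gives continuity, since $\iint L^{-1-\al}d\nu(y)\,d\nu(z)$ is bounded in $x$. Finally $3\int|K\nu|^2d\nu=\int P^\nu d\nu$ by \eqref{tri}, and \eqref{L1} follows by Cauchy-Schwarz.
\end{proof}

\section{Growth and localization}\label{secloc}

Let $\TT$ be the class of real functions $T\in C_c^\infty(\R^2)$ with $|KT|\le1$ everywhere. A \emph{bump of radius $r$} is a smooth function $\varphi$, supported in a disc of radius $r$, with $|\nabla^j\varphi|\le r^{-j}$ for $j=0,1,2$. The lemmas of this section have counterparts in \cite{P}, \cite{MPV} and \cite{CP}.

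\subsection{Growth}

\begin{lemma}\label{growth}
If $T\in\TT$ and $\varphi$ is a bump of radius $r$, then $|\int\varphi T|\lesssim r^\al$.
\end{lemma}

Since $K$ is odd, homogeneous of degree $-\al$ and smooth off the origin, $\widehat K$ is odd, homogeneous of degree $\al-2$ and smooth off the origin \cite[Theorems 7.1.16 and 7.1.18]{H}. To prove Lemma \ref{growth} we need to know that it has no zeros.

\begin{lemma}\label{fourier}
If $\xi_i\ne0$, then $\widehat{K^i}(\xi)\ne0$.
\end{lemma}

\begin{proof}
Take $|\xi|=1$, complete it to an orthonormal basis $\xi,e$, and write $x=s\xi+te$. By the binomial formula, the part of $K^i$ which is even in $t$ is
$$S(s,t)=(s^2+t^2)^{-\frac{2n-1+\al}2}\sum_{j=0}^{n-1}\binom{2n-1}{2j}(s\xi_i)^{2n-1-2j}(te_i)^{2j}.$$
It has the sign of $s\xi_i$, and $|S|\lesssim|s|(s^2+t^2)^{-(1+\al)/2}$. So $\int S(s,t)\,dt=\kappa\sgn(s)|s|^{1-\al}$ with $\kappa\ne0$.

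Let $\widehat u\in C_c^\infty(\R\setminus\{0\})$. Apply Parseval's formula to $K^i$ and $u(s)e^{-\delta t^2}$, and let $\delta\to0$. This gives
$$\kappa\int\sgn(s)|s|^{1-\al}u(s)\,ds=\frac1{2\pi}\int\widehat{K^i}(\tau\xi)\,\widehat u(-\tau)\,d\tau.$$
If $\widehat{K^i}(\xi)=0$, the right side vanishes for all such $u$. Then $\sgn(s)|s|^{1-\al}$ has Fourier transform supported at the origin, so it is a polynomial, which is absurd.
\end{proof}

\begin{proof}[Proof of Lemma \ref{growth}]
The vector $m=\overline{\widehat K}/|\widehat K|^2$ is smooth off the origin and homogeneous of degree $2-\al$. Choose $0\le\zeta\in C_c^\infty(\R^2\setminus\{0\})$ with $\sum_{k\in\Z}\zeta(2^{-k}\xi)=1$ for $\xi\ne0$. Define vector-valued Schwartz functions $G_k$ by $\widehat{G_k}=\zeta(2^{-k}\cdot)\,m\,\widehat\varphi$. Then $\varphi=\sum_k\sum_iK^i*G_k^i$, with uniform convergence.

By scaling, the inverse Fourier transforms of $\zeta(2^{-k}\xi)m(\xi)$ and $\zeta(2^{-k}\xi)m(\xi)|\xi|^{-2}$ have $L^1$ norms $C2^{k(2-\al)}$ and $C2^{-k\al}$. Therefore
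$$\|G_k\|_1\lesssim\min\big(2^{k(2-\al)}\|\varphi\|_1,\,2^{-k\al}\|\Delta\varphi\|_1\big)\lesssim r^\al\min\big((2^kr)^{2-\al},(2^kr)^{-\al}\big).$$
It follows that $|\int\varphi T|\le\sum_k|\int G_k\cdot KT|\lesssim r^\al$.
\end{proof}

\subsection{Localization}

\begin{lemma}\label{loc}
Let $T\in\TT$ and let $\varphi$ be a bump of radius $r$ supported in $B(x_0,r)$. Then $|K(\varphi T)|\lesssim1$ everywhere, and
\begin{equation}\label{far}
\Big|K(\varphi T)(x)-K(x-x_0)\int\varphi T\Big|\lesssim\Big(\frac r{|x-x_0|}\Big)^{1+\al}\quad\text{if }|x-x_0|\ge2r.
\end{equation}
\end{lemma}

\begin{proof}
If $|x-x_0|\ge2r$, each component of $y\mapsto\varphi(y)(K(x-y)-K(x-x_0))$ is $Cr|x-x_0|^{-1-\al}$ times a bump of radius $r$. Lemma \ref{growth} gives \eqref{far}, and then also $|K(\varphi T)(x)|\lesssim1$.

Now let $|x-x_0|<2r$. Put $K_r=K*\eta_r$ and $\Gamma(y)=(\varphi(y)-\varphi(x))(K-K_r)(x-y)$. Then
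$$K(\varphi T)(x)=\int\varphi(y)K_r(x-y)T(y)\,dy+\varphi(x)\,(KT-\eta_r*KT)(x)+\int\Gamma T.$$
The first term is bounded by Lemma \ref{growth}, because $|\nabla^jK_r|\lesssim r^{-\al-j}$. The second has modulus at most $2$.

For the third, write $t=|x-y|$. If $t\le4r$ we use $|\varphi(y)-\varphi(x)|\le t/r$. If $t>4r$, then $\varphi$ vanishes near $y$ and $|\nabla^j(K-K_r)(x-y)|\lesssim rt^{-1-\al-j}$. In both cases
$$|\nabla^j\Gamma(y)|\lesssim\min(t/r,r/t)\,t^{-\al-j},\qquad j=0,1,2.$$
So a smooth dyadic partition of unity around $x$ splits each component of $\Gamma$ into pieces indexed by $k\in\Z$, the $k$-th being $C2^{-|k|}(2^kr)^{-\al}$ times a bump of radius $2^kr$. Lemma \ref{growth} gives $|\int\Gamma T|\lesssim\sum_k2^{-|k|}\lesssim1$.
\end{proof}

\section{The second variation}\label{secvar}

The next proposition is our substitute for the $T(b)$ theorem.

\begin{prop}\label{key}
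Let $0<\ep<1$, $g\in L^\infty_c$ and $\sigma=|g|$. Suppose that for all $x\in\R^2$ and $r>0$,
\begin{equation}\label{hyp}
|Kg(x)|\le\ep,\qquad\sigma(B(x,r))\le\ep r^\al,\qquad W^\sigma(x)\le1.
\end{equation}
Then there is a measure $\nu\le\ep^{-1/2}\sigma$ with $W^\nu\lesssim1$ everywhere and
$$\Big|\int g\Big|\lesssim\ep^{1/4}\big(\|\sigma\|+\|\nu\|\big).$$
\end{prop}

\begin{proof}
Put $\lambda=(2C_0\ep)^{1/2}$, where $C_0=C_0(\al,n)\ge1$ is the constant in \eqref{maxp} below. We minimize
$$J(u)=\frac13\,p(u\sigma,u\sigma,u\sigma)+\frac\lambda2\int u^2\,d\sigma-\int u\,d\sigma$$
over the weakly compact set $\{0\le u\le2/\lambda\}\subset L^2(\sigma)$. The cubic term is weakly continuous there, because its kernel can be approximated in $L^1(\sigma\times\sigma\times\sigma)$ by finite sums of products of bounded functions of one variable. The rest of $J$ is weakly lower semicontinuous. So a minimizer $u$ exists.

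Put $\nu=u\sigma$ and $P=P^\nu$. By the first variation, $\sigma$-almost everywhere the function $P+\lambda u-1$ is nonpositive where $u>0$ and nonnegative where $u<2/\lambda$. Since $P\ge0$, this means that
\begin{equation}\label{first}
\lambda u=(1-P)_+\qquad\sigma\text{-a.e.}
\end{equation}
In particular $\nu\le\sigma/\lambda\le\ep^{-1/2}\sigma$.

We claim that $P\le1-\ep/2$ everywhere. Suppose that $P(x)>1-\ep$. The set $\{P\le1-\ep\}$ is closed and nonempty by Corollary \ref{pot}. Let $x'$ be a point of it nearest to $x$, and let $d=|x-x'|$. In the interior of $B(x,d)$ we have $u\le\ep/\lambda$ by \eqref{first}. So the pairs $y,z\in B(x,d)$ contribute at most $(\ep/\lambda)^2P^\sigma(x)\lesssim(\ep/\lambda)^2$ to $P(x)$. By Proposition \ref{perm}, the other pairs contribute at most
$$P(x')+C\sum_{k\ge0}\frac{d^{1-\al}\,\nu(B(x,2^{k+1}d))^2}{(2^kd)^{1+\al}}\le1-\ep+C\Big(\frac\ep\lambda\Big)^2\sum_{k\ge0}2^{-k(1-\al)}.$$
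Altogether, with $C_0$ independent of $\lambda$,
\begin{equation}\label{maxp}
P(x)\le1-\ep+C_0(\ep/\lambda)^2=1-\ep/2.
\end{equation}

The claim gives $W^\nu\lesssim1$ and, by \eqref{first},
$$P+\lambda u=1,\qquad\frac\ep{2\lambda}\le u\le\frac1\lambda\qquad\sigma\text{-a.e.}$$
Thus $u+tv$ is a competitor for every bounded $v$ and all small $t$ of either sign. It follows that the second variation
$$H(v,w)=2p(v\sigma,w\sigma,\nu)+\lambda\int vw\,d\sigma$$
is positive semidefinite on $L^\infty(\sigma)$.

Let $b=\sgn g$, so that $b\sigma=g$. Since $H(u,w)=\int(2P+\lambda u)w\,d\sigma=\int(2-\lambda u)w\,d\sigma$, we have
$$H(u,u)\le2\|\nu\|,\qquad|H(u,b)|\ge2\Big|\int g\Big|-\lambda\|\nu\|.$$
Next, by \eqref{tri}, the inequality $\sigma\le(2\lambda/\ep)\nu$ and \eqref{L1},
$$p(g,g,\nu)=\int|Kg|^2d\nu+2\int g\,Kg\cdot K\nu\le\ep^2\|\nu\|+4\lambda\int|K\nu|\,d\nu\lesssim\lambda\|\nu\|.$$
Hence $H(b,b)\lesssim\lambda(\|\sigma\|+\|\nu\|)$. The proposition follows from $H(u,b)^2\le H(u,u)H(b,b)$ and $\lambda\approx\ep^{1/2}$.
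\end{proof}

\section{The capacities $\ga$ and Wolff potentials}\label{secwolff}

The two inequalities of Theorem \ref{main} will come from the following two statements.

\begin{prop}\label{upper}
Let $T\in\TT$ and $\rho>0$. If $W^\mu_\rho\ge1$ on $\supp T$, then $|\int T|\lesssim\|\mu\|$.
\end{prop}

\begin{prop}\label{lower}
Let $0\le\mu\in L^\infty_c$ satisfy $W^\mu\lesssim1$ everywhere. Then there is a function $0\le h\le1$ with $\int h\,d\mu\ge\|\mu\|/2$ and $\|K(h\mu)\|_\infty\lesssim1$.
\end{prop}

\subsection{Preliminaries on Wolff potentials}

The facts in this subsection are standard; compare \cite{AH}. The Besicovitch covering theorem \cite[Theorem 2.7]{Ma} provides an absolute constant $N$ with the following property. If each point of a bounded Borel set $F$ is the centre of a disc $B$ with $\nu(B)\le a\mu(B)$, then
\begin{equation}\label{bes}
\nu(F)\le Na\|\mu\|.
\end{equation}

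\begin{lemma}\label{comp}
Let $\rho,a>0$. If $W_\rho^\nu\le a^2W_\rho^\mu$ on a bounded Borel set $F$, then $\nu(F)\le Na\|\mu\|$.
\end{lemma}

\begin{proof}
Both potentials are finite, so for each $x\in F$ some $r\ge\rho$ satisfies $\nu(B(x,r))\le a\mu(B(x,r))$. Apply \eqref{bes}.
\end{proof}

\begin{lemma}\label{equil}
Let $E\ne\emptyset$ be compact and $\rho>0$. There is a measure $\mu$ on $E$ with $W^\mu_\rho\ge1$ on $E$ and $W^\mu_\rho\lesssim1$ on $\R^2$.
\end{lemma}

\begin{proof}
The kernel $k=\max(L,\rho)^{-2\al}$ is symmetric, continuous and bounded below on $E^3$ by a positive number. So some measure $\mu$ on $E$ minimizes $\frac13\iiint k\,d\mu\,d\mu\,d\mu-\|\mu\|$. Let $U(x)=\iint k(x,y,z)\,d\mu(y)\,d\mu(z)$, which is comparable to $W^\mu_\rho(x)$ by \eqref{wolff}.

Adding point masses shows that $U\ge1$ on $E$. Multiplying $\mu$ by scalars shows that $\int U\,d\mu=\|\mu\|$. Hence $U=1$ on $\supp\mu$. For any $x$, a nearest point $x'\in\supp\mu$ satisfies $\mu(B(x,r))\le\mu(B(x',2r))$ for all $r$, so $W_\rho^\mu(x)\lesssim W_\rho^\mu(x')\lesssim1$. A constant multiple of $\mu$ has the required properties.
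\end{proof}

We shall twice use that smoothing does not increase Wolff potentials by more than a constant. Precisely, for $d\ge0$ and $x,x'\in\R^2$,
\begin{equation}\label{smooth}
\nu(B(x,r))\lesssim\Big(\frac r{r+d}\Big)^2\mu(B(x',2r+2d))\ \text{ for all }r>0\quad\Longrightarrow\quad W^\nu(x)\lesssim W^\mu_d(x').
\end{equation}
To see this, split the integral defining $W^\nu(x)$ at $r=d$.

\subsection{Proof of Proposition \ref{upper}}

Fix $\rho$ and a disc $B_0$. Let $A$ be the least constant such that $|\int T|\le A\|\mu\|$ whenever $T\in\TT$ is supported in $B_0$ and $W^\mu_\rho\ge1$ on $\supp T$. It is finite, because Lemma \ref{growth} bounds $\int T$ in terms of $B_0$, while $\|\mu\|\gtrsim\rho^\al$ if $T\ne0$. We must show that $A\lesssim1$. Assume that $A>1$ and set
$$\ep=A^{-1/4}.$$

Let $0\ne T\in\TT$ be supported in $B_0$, let $E=\supp T$, and let $\mu$ be given by Lemma \ref{equil}. We will prove that
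\begin{equation}\label{goal}
\Big|\int T\Big|\lesssim\ep^{1/4}A\|\mu\|.
\end{equation}
By Lemma \ref{comp}, $\|\mu\|\lesssim\|\mu'\|$ for every $\mu'$ with $W_\rho^{\mu'}\ge1$ on $E$. So \eqref{goal} gives $A\lesssim A^{15/16}$, which is what we need.

\medskip
{\em The squares.} For a dyadic square $Q$ with centre $x_Q$ and side $\ell(Q)$, let $tQ$ be the closed concentric square of side $t\ell(Q)$. Let $\DD$ be the family of dyadic squares with $\ell(Q)\ge\rho$ and $3Q\cap E\ne\emptyset$. For $Q\in\DD$ put $\theta_Q=\mu(5Q)/\ell(Q)^\al$. For $x\in\R^2$ and $M\ge1$,
\begin{equation}\label{sum}
\sum_{Q\in\DD:\ |x-x_Q|\le M\ell(Q)}\theta_Q^2\lesssim M^{2\al}W^\mu_\rho(x)\lesssim M^{2\al}.
\end{equation}
Indeed, for each side length $\ell$ the squares $5Q$ involved lie in $B(x,5M\ell)$ and have bounded overlap, so they contribute at most $C\ell^{-2\al}\mu(B(x,5M\ell))^2$. Integrating \eqref{sum} with $M=4$ against $\mu$ gives
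\begin{equation}\label{carl}
\sum_{Q\in\mathcal F}\theta_Q^2\,\mu(5Q)\lesssim\mu\Big(\bigcup_{Q\in\mathcal F}5Q\Big)\qquad\text{for every }\mathcal F\subset\DD.
\end{equation}
Call $Q\in\DD$ \emph{light} if $\theta_Q\le\ep$ and \emph{heavy} otherwise. Put $a_Q=\theta_Q^2$ for light squares and $a_Q=1$ for heavy ones.

\begin{lemma}\label{partition}
There are functions $\psi_Q$, $Q\in\DD$, only finitely many of them nonzero, with $\sum\psi_Q=1$ on $E$. Each $\psi_Q$ is supported in $3Q$ and is $Ca_Q$ times a bump of radius $3\ell(Q)$. If $\psi_Q\not\equiv0$, then
\begin{enumerate}
\item[(a)] every dyadic square strictly containing $Q$ belongs to $\DD$ and is light;
\item[(b)] $W_\rho^{\mu|_{5Q}}\ge1/4$ on $E\cap3Q$;
\item[(c)] if $Q$ is light, $W^\mu_\rho\gtrsim1$ on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose smooth functions $\one_{2Q}\le\omega_Q\le\one_{3Q}$ with $|\nabla^i\omega_Q|\lesssim\ell(Q)^{-i}$ for $i=1,2$. Fix a smooth nonincreasing $\Phi$ equal to $1$ on $(-\infty,1/8]$ and to $0$ on $[1/4,\infty)$. List $\DD$ as $Q_1,Q_2,\dots$ in order of nondecreasing size, and define
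$$U_j=\sum_{k\ge j,\ Q_k\text{ light}}a_{Q_k}\omega_{Q_k},\qquad V_j=\sum_{k\ge j,\ Q_k\text{ heavy}}\omega_{Q_k},$$
$$h_j=\Phi(U_j)\Phi(V_j),\qquad\psi_{Q_j}=h_{j+1}-h_j.$$
Then $0\le h_j\le h_{j+1}$. Since $\theta_Q\le\|\mu\|\ell(Q)^{-\al}$, we have $h_j\equiv1$ for large $j$.

The squares $3Q$ of each generation have bounded overlap, and $a_Q\le1$. Summing a geometric series gives $|\nabla^iU_j|+|\nabla^iV_j|\lesssim\ell(Q_j)^{-i}$ for $i=1,2$. If $Q=Q_j$ is light,
$$\psi_Q=-a_Q\,\omega_Q\,\Phi(V_j)\int_0^1\Phi'(U_{j+1}+ta_Q\omega_Q)\,dt.$$
If it is heavy, the same holds with $U$ and $V$ interchanged. So $\psi_Q$ is $Ca_Q$ times a bump supported in $3Q$.

For $R\in\DD$ and $x\in3R$ we have $B(x,\ell(R))\subset5R$, and therefore
\begin{equation}\label{octave}
\int_{\ell(R)/2}^{\ell(R)}\Big(\frac{\mu(B(x,r))}{r^\al}\Big)^2\frac{dr}r\le3\theta_R^2.
\end{equation}
Let $x\in E$. If $x$ lies in a heavy square, then $V_1(x)\ge1$. If not, \eqref{octave} gives $U_1(x)\ge W^\mu_\rho(x)/3\ge1/3$. In both cases $h_1(x)=0$, so $\sum\psi_Q(x)=1$.

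Now let $Q=Q_j$ and $\psi_Q(y)\ne0$. Then $h_{j+1}(y)>0$, so $U_{j+1}(y)$ and $V_{j+1}(y)$ are less than $1/4$. Every dyadic $R\supsetneq Q$ appears later in the list, and $\omega_R(y)=1$ because $3Q\subset2R$. This proves (a), and shows that $\sum_{R\supsetneq Q}\theta_R^2<1/4$.

Let $x\in E\cap3Q$. By \eqref{octave}, the radii $r>\ell(Q)$ contribute at most $3/4$ to $W^\mu_\rho(x)\ge1$. For the other radii $B(x,r)\subset5Q$. This proves (b).

Finally, if $Q$ is light then $\Phi(U_j(y))<1$, so $U_j(y)>1/8$. For $x\in Q$, every square $R$ contributing to $U_j(y)$ has $|x-x_R|\le5\ell(R)$. Thus (c) follows from the first inequality in \eqref{sum}.
\end{proof}

{\em The function $g$.} Put
$$t_Q=\int\psi_QT,\qquad g=\frac1A\sum_{Q\in\DD}t_Q\frac{\one_Q}{\ell(Q)^2},\qquad\sigma=|g|,$$
so that $\int T=A\int g$. Lemma \ref{growth} gives $|t_Q|\lesssim a_Q\ell(Q)^\al$. If $\psi_Q\not\equiv0$, then $\psi_QT/(Ca_Q)\in\TT$ by Lemma \ref{loc}. By (b), the definition of $A$ applies to this function and the measure $2\mu|_{5Q}$. We use the latter bound for light squares and the former for heavy ones:
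\begin{equation}\label{tQ}
\frac{|t_Q|}A\lesssim
\begin{cases}
\theta_Q^2\,\mu(5Q)=\theta_Q^3\,\ell(Q)^\al&\text{if $Q$ is light,}\\[2pt]
\ep^4\ell(Q)^\al\le\ep\,\theta_Q^2\,\mu(5Q)&\text{if $Q$ is heavy.}
\end{cases}
\end{equation}
We now check that $g$ satisfies \eqref{hyp} up to a constant factor.

\medskip
{\em The potential of $g$.} Lemma \ref{loc} and the bound $|t_Q|\lesssim a_Q\ell(Q)^\al$ give
$$\Big|K\Big(\psi_QT-t_Q\frac{\one_Q}{\ell(Q)^2}\Big)(x)\Big|\lesssim a_Q\Big(1+\frac{|x-x_Q|}{\ell(Q)}\Big)^{-1-\al}.$$
Here we bound the two potentials separately if $|x-x_Q|<6\ell(Q)$, and otherwise compare each with $t_QK(x-x_Q)$. Sum over $Q$, using $a_Q\le\ep^{-2}\theta_Q^2$ and \eqref{sum} with $M=2^k$. Since $\al<1$,
$$|KT-A\,Kg|\lesssim\ep^{-2}\sum_{k\ge0}2^{-k(1+\al)}2^{2k\al}\lesssim\ep^{-2}.$$
Hence $|Kg|\lesssim\ep^{-2}/A\le\ep$.

\medskip
{\em The size of $\sigma$.} For every dyadic square $R$, of any size,
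\begin{equation}\label{dens}
\frac{\sigma(R)}{\ell(R)^\al}\lesssim\sum_{Q\in\DD,\ Q\supset R}\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{2-\al}\min(\theta_Q,\ep).
\end{equation}
Indeed, \eqref{tQ} implies $|t_Q|/A\lesssim\ell(Q)^\al\min(\theta_Q,\ep)$, which accounts for the terms of $g$ with $Q\supset R$. By (a), nonzero terms with $Q\subsetneq R$ occur only if $R$ is a light square of $\DD$. By \eqref{tQ} and \eqref{carl} their total mass is then at most $C\mu(5R)=C\ell(R)^\al\min(\theta_R,\ep)$.

Let $\ell$ be the power of $2$ with $\ell/2<r\le\ell$. The disc $B(x,r)$ is covered by the at most $16$ dyadic squares $R$ of side $\ell$ with $x\in3R$. So \eqref{dens} gives $\sigma(B(x,r))\lesssim\ep r^\al$. Together with Cauchy-Schwarz and \eqref{sum} it also gives
$$W^\sigma(x)\lesssim\sum_{R:\,x\in3R}\ \sum_{Q\in\DD,\,Q\supset R}\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{2-\al}\theta_Q^2\lesssim\sum_{Q\in\DD:\,x\in3Q}\theta_Q^2\lesssim1.$$

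\medskip
{\em Conclusion.} Proposition \ref{key}, applied to $g/C$, provides $\nu\le\ep^{-1/2}\sigma$ with $W^\nu\lesssim1$ and
$$\Big|\int T\Big|=A\Big|\int g\Big|\lesssim\ep^{1/4}A\,(\|\sigma\|+\|\nu\|).$$
Let $F$ be the union of the light squares with $\psi_Q\not\equiv0$. By \eqref{tQ} and \eqref{carl}, $\|\sigma\|\lesssim\|\mu\|$ and $\sigma(\R^2\setminus F)\lesssim\ep\|\mu\|$. Hence $\nu(\R^2\setminus F)\lesssim\|\mu\|$. By (c) and Lemma \ref{comp}, also $\nu(F)\lesssim\|\mu\|$. This proves \eqref{goal}.\qed

\subsection{Proof of Proposition \ref{lower}}

Assume that $\mu\ne0$. Let $X$ be the set of $h\in L^2(\mu)$ with $0\le h\le1$ and $\int h\,d\mu\ge\|\mu\|/2$. Let $Y$ be the set of $f=(f_1,f_2)$ with $f_i\in L^\infty_c$ and $\int|f|\le1$. Consider
$$\Psi(h,f)=\int f\cdot K(h\mu)=-\int h\,(K^1*f_1+K^2*f_2)\,d\mu.$$
Both sets are convex, $X$ is weakly compact, and $\Psi$ is bilinear and weakly continuous in $h$. Under these conditions the minimax theorem \cite[Theorem 2.4.1]{AH} states that $\min_X\sup_Y\Psi=\sup_Y\min_X\Psi$. Since $\sup_Y\Psi(h,\cdot)=\|K(h\mu)\|_\infty$, it suffices to find for each $f\in Y$ some $h\in X$ with $\Psi(h,f)\le C$.

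Put $\Lambda=2N/\|\mu\|$ and
$$G=\Big\{x\in\supp\mu:\ \int_{B(x,r)}|f|\le\Lambda\mu(B(x,r))\ \text{for all }r>0\Big\}.$$
This set is compact, and $\one_G\in X$ by \eqref{bes}. So it is enough to show that $\int_G|Kv|\,d\mu\lesssim1$ when $v$ is the positive or negative part of $f_1$ or $f_2$.

Let $d(y)=\dist(y,G)$. Define $\tilde v$ by leaving $v\one_G$ in place and spreading the mass $v(y)\,dy$ at each $y\notin G$ uniformly over $B(y,d(y)/2)$. Since $\mu(B(x,r))\lesssim r^\al$ for all discs,
\begin{equation}\label{bad}
\int_G|Kv-K\tilde v|\,d\mu\lesssim\int_{\R^2\setminus G}v(y)\int_{|x-y|\ge d(y)}\frac{d(y)}{|x-y|^{1+\al}}\,d\mu(x)\,dy\lesssim1.
\end{equation}

If mass moves from $y$ to $z$, then $|y-z|\le d(z)\approx d(y)$. So $\tilde v(z)\lesssim d(z)^{-2}\int_{B(z,d(z))}v$ for $z\notin G$, and $\tilde v\in L_c^\infty$. Given $x$, let $x'$ be a nearest point of $G$ and $d=d(x)$. All the mass that ends in $B(x,r)$ comes from $B(x',2r+2d)$. Using this when $r\ge d/2$, and the pointwise bound when $r<d/2$, we get
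$$\tilde v(B(x,r))\lesssim\Big(\frac r{r+d}\Big)^2\Lambda\,\mu(B(x',2r+2d)).$$
By \eqref{smooth}, the measure $\nu=\mu+\tilde v/\Lambda$ has $W^\nu\lesssim1$. Also $\|\nu\|\lesssim\|\mu\|$. Applying \eqref{L1} to $\nu$ and to $\mu$ gives
$$\int|K\tilde v|\,d\mu\le\Lambda\int|K\nu|\,d\nu+\Lambda\int|K\mu|\,d\mu\lesssim\Lambda\|\mu\|\lesssim1.$$
Together with \eqref{bad}, this completes the proof.\qed

\subsection{Proof of Theorem \ref{main}}

Wolff's inequality \cite[Theorem 4.5.4]{AH} states that $\|I_s\nu\|_3^3\approx\int W^\nu d\nu$ for every measure $\nu$, with $s=\frac23(2-\al)$. By homogeneity, \eqref{cap} becomes
\begin{equation}\label{capw}
\Cp(E)\approx\sup\Big\{\|\nu\|:\ \supp\nu\subset E,\ \int W^\nu d\nu\le\|\nu\|\Big\}.
\end{equation}
Let $E\ne\emptyset$ and let $E_\rho$ be its closed $\rho$-neighbourhood. Then $\Cp(E_\rho)\to\Cp(E)$ as $\rho\to0$, by weak compactness and the lower semicontinuity of $\|I_s\nu\|_3$.

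Let $\mu$ be the measure given by Lemma \ref{equil} for the set $E_\rho$ and the parameter $\rho$. The function $\tilde\mu=\mu*\eta_\rho$ is supported in $E_{2\rho}$, and $W^{\tilde\mu}\lesssim W^\mu_\rho\lesssim1$ by \eqref{smooth}. We claim that
\begin{equation}\label{mass}
\Cp(E)\lesssim\|\mu\|\lesssim\Cp(E_{2\rho}).
\end{equation}
For the second inequality use $\tilde\mu/C$ in \eqref{capw}. For the first, let $\nu$ be as in \eqref{capw}. At least half of its mass lies in $E\cap\{W^\nu\le2\}$, so $\|\nu\|\lesssim\|\mu\|$ by Lemma \ref{comp}.

Let $T$ be a distribution admissible for $\ga(E)$. Then $T*\eta_\rho/\sqrt2$ belongs to $\TT$ and is supported in $E_\rho$. Proposition \ref{upper} and \eqref{mass} give $|\langle T,1\rangle|\lesssim\Cp(E_{2\rho})$. Letting $\rho\to0$ we obtain $\ga(E)\lesssim\Cp(E)$.

Conversely, Proposition \ref{lower} applied to $\tilde\mu$ gives measures $\nu_\rho$ on $E_{2\rho}$ with $\|K\nu_\rho\|_\infty\lesssim1$ and $\Cp(E)\lesssim\|\nu_\rho\|\lesssim\Cp(E_{2\rho})$. Along a sequence $\rho\to0$ they converge weakly to a measure $\nu$ on $E$ with $\|\nu\|\gtrsim\Cp(E)$. Since $K\nu_\rho\to K\nu$ as distributions, $\|K\nu\|_\infty\lesssim1$. Therefore $\Cp(E)\lesssim\gamma^n_{\al,+}(E)\le\ga(E)$.\qed

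\appendix
\section{Proof of Proposition \ref{perm}}

{\em The lower bound in} (i). Put $m=2n-1$ and write $p=p^1+p^2$, where $p^i$ is the contribution of $K^i$. Fix $i$ and label the points so that $x_i\le y_i\le z_i$. Let $a=y-x$, $b=z-y$ and $c=a+b$. The numbers $X=K^i(a)$, $Y=K^i(b)$, $Z=K^i(c)$ are nonnegative, and
$$p^i=XZ+YZ-XY.$$
By the symmetry between $a$ and $b$ we may assume that $X\le Y$.

Suppose that $X>0$. H\"older's inequality with exponent $q=1+m/\al$ gives
$$\frac{|c|^q}{c_i^{q-1}}\le\frac{(|a|+|b|)^q}{(a_i+b_i)^{q-1}}\le\frac{|a|^q}{a_i^{q-1}}+\frac{|b|^q}{b_i^{q-1}}.$$
This says that $Z^{-1/\al}\le X^{-1/\al}+Y^{-1/\al}$. Hence
$$XY\le YZ\big(1+(X/Y)^{1/\al}\big)^\al\le YZ+\al XZ,$$
that is, $p^i\ge(1-\al)XZ$. The last inequality also holds when $X=0$.

We use it if $X\ge Z/2$, and otherwise use $p^i\ge Y(Z-X)$. In either case $p^i\gtrsim Z\min(Y,Z)$. One of $a_i,b_i$ is at least $c_i/2$, so both $Y$ and $Z$ are at least $(c_i/2)^mL^{-m-\al}$. Thus $p^i\gtrsim c_i^{2m}L^{-2m-2\al}$. Here $c_i$ is the diameter of $\{x_i,y_i,z_i\}$, which is at least $L/\sqrt2$ for one value of $i$. So $p\gtrsim L^{-2\al}$.

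\medskip
{\em The upper bound in} (i). Label the points so that $\ell=|x-y|$ is the shortest side. Then $z$ is at distance at least $L/4$ from the segment $[x,y]$, and
\begin{equation}\label{group}
p=K(x-y)\cdot\big(K(x-z)-K(y-z)\big)+K(z-x)\cdot K(z-y).
\end{equation}
The mean value theorem gives $p\lesssim\ell^{1-\al}L^{-1-\al}+L^{-2\al}\lesssim L^{-2\al}$.

\medskip
{\em Proof of} (ii). With the same labelling, differentiating \eqref{group} and using the mean value theorem again gives
$$|\nabla_xp|+|\nabla_yp|\lesssim\ell^{-\al}L^{-1-\al},\qquad|\nabla_zp|\lesssim L^{-1-2\al}.$$
Since $p$ is symmetric, it follows that, whichever side is shortest,
$$|\nabla_xp(x,y,z)|\lesssim\big(|x-y|^{-\al}+|x-z|^{-\al}\big)L^{-1-\al}.$$

Let $d=|x-x'|$ and $L=L(x,y,z)$. If $L\le2d$, then (ii) follows from (i), because $L^{-2\al}\lesssim d^{1-\al}L^{-1-\al}$ and $p(x',y,z)\ge0$. If $L>2d$, then $L(w,y,z)\ge L/2$ for all $w\in[x,x']$. We integrate the gradient bound along this segment. The integrals of $|w-y|^{-\al}$ and $|w-z|^{-\al}$ over it are at most $Cd^{1-\al}$, and (ii) follows.\qed

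\end{document}
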